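\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\SM}{\mathbf{Sm}_k}
\newcommand{\flag}{\mathcal{F}\ell}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Bott-Samelson classes in algebraic cobordism: a short proof}

\vspace{0.3cm}

{\large Claude. Autonomous unpublished manuscript}
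\end{center}

\tableofcontents

\section{Introduction}

How much geometry does one need in order to compute the cobordism classes of the Bott-Samelson resolutions of a flag bundle? We show that it is enough to know the class of a hyperplane in a projective bundle.

The problem descends from two classical results. Fulton \cite{Fulton} expressed the Chow classes of the Schubert varieties of a flag bundle $\flag(V)$ through double Schubert polynomials, and Fulton and Lascoux \cite{FL} did the same in $K$-theory with double Grothendieck polynomials. In cobordism one works with the Bott-Samelson resolutions $R_I$ in place of the Schubert varieties. For flag manifolds their classes were found by Bressler and Evens \cite{BE} in topology, and by Hornbostel and Kiritchenko \cite{HK} and Calm\`es, Petrov and Zainoulline \cite{CPZ} in algebraic geometry. Hudson \cite{Hudson,Hudson2} treated flag bundles over any smooth base. His main theorem states that the push-forward class of $R_I$ in $\Omega^*(\flag(V))$ is
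$$\cR_I=A_{i_l}\cdots A_{i_1}\prod_{i+j\leq n}F(x_i,\chi(y_j))\ ,\qquad A_i=(1+\sigma_i)\frac{1}{F(x_i,\chi(x_{i+1}))}\ ,$$
and that, in connected $K$-theory, the class of a Schubert variety is consequently a double $\beta$-polynomial of Fomin and Kirillov. We reprove both statements, as theorems \ref{th main} and \ref{th CK}. The first is obtained for every oriented cohomology theory over every field. For equivariant versions see \cite{KK,CZZ}.

Hudson's proof has two substantial ingredients. The first is the formula for the push-forward along a $\Proj^1$-bundle $\varphi:P=\Proj(E)\to Y$, which he quotes. It is the rank two case of a formula of Quillen \cite{Quillen}, established in algebraic cobordism by Vishik \cite{Vishik}. Haution \cite[\S3.2]{Haution} later gave a simpler proof in all ranks, by means of the auxiliary bundles $\Proj(E\oplus O^{\oplus j})$; compare also \cite[\S3]{HM}. The shortest proof in rank two that we know of, and the closest to ours, is that of \cite[Proposition 2.1]{HK}. There one reduces to $E=O\oplus L$ by splitting and twisting, finds $\varphi_*c_1(O(1))$ from a section, and then finds $\varphi_*1$ from a double point relation among three divisors of $P\times_YP$, one of which is the diagonal. The second ingredient is the product formula for the initial class $\cR_\emptyset$. Hudson presents the smallest Schubert variety as a zero scheme in the kernel of a map between two sums of $\Hom$ bundles, and evaluates the top Chern class of this kernel as a quotient.

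Here both ingredients come from the class of a hyperplane. The diagonal is a hyperplane in the bundle $P\times_YP\to P$. Pushing it forward gives one linear equation, equation (\ref{eq key}) below, whose two coefficients are the two push-forwards to be computed. This requires no splitting principle, no twisting, no double point relation and no bundles of higher rank. The smallest Schubert variety is reached by successive hyperplane sections, each of which contributes one factor of the product. This requires neither the kernel bundle nor a division of classes.

Several of the ideas involved are known. The recursion through $\Proj^1$-bundles is Demazure's \cite{Demazure}. The principle that the class of the diagonal determines the push-forward is used by D\'eglise \cite{Deglise} to construct Gysin maps. The unit $U$ of equation (\ref{eq unit}) is the inverse of the series $P$ of Hudson and Matsumura \cite{HM}. Cutting down a flag bundle step by step is a standard device, and classes of smaller flag bundles inside larger ones are computed in \cite{Hudson3}. The passage to connected $K$-theory follows \cite{Hudson}. Our contribution is the comparison of coefficients which proves proposition \ref{prop line}, and the resulting derivation of the whole formula from lemma \ref{lem hyperplane}.

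Section \ref{sec theories} lists what we use about oriented cohomology theories and computes the class of a hyperplane. Section \ref{sec flags} introduces the varieties, operators and polynomials which appear in the statements. Section \ref{sec main} contains the proofs of the two theorems.

\section{Oriented cohomology theories and Chern classes}\label{sec theories}

In this section we fix the framework, which is that of Levine and Morel \cite{LM}, and prove the geometric lemma on which the rest depends.

\subsection{Axioms and notations}

Let $k$ be a field and $\SM$ the category of smooth quasi-projective $k$-schemes. We write $\Proj(E)$ for the bundle of rank one quotients of a vector bundle $E$, and $O(1)$ for the universal quotient. Pull-backs of bundles and of their Chern classes are sometimes left out of the notation.

Let $H^*$ be an oriented cohomology theory on $\SM$. It is a contravariant functor to commutative graded rings with the following properties \cite[\S1.1, in particular Definition 1.1.2 and Lemma 1.1.3]{LM}.

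\begin{enumerate}
\item \emph{Push-forwards.} Projective morphisms have functorial push-forwards, which satisfy the projection formula $f_*(f^*a\cdot b)=a\cdot f_*b$.
\item \emph{Base change.} Let $f$ be projective and let $g$ be transverse to $f$, that is, Tor-independent of $f$ with fibre product in $\SM$. Then $g^*f_*=f'_*g'^*$, where $f'$ and $g'$ are the base changes of $f$ and $g$. This applies whenever $g$ is smooth.
\item \emph{Homotopy.} The pull-back along the projection of a vector bundle is an isomorphism.
\item \emph{Projective bundle formula.} If $E\to Y$ has rank $r$ and $\xi=c_1(O(1))$, then $1,\xi,\ldots,\xi^{r-1}$ is a basis of $H^*(\Proj(E))$ over $H^*(Y)$.
\item \emph{Chern classes.} They commute with pull-backs and obey the Whitney formula. For a line bundle $L$ with zero section $\zeta$ one has $c_1(L)=\zeta^*\zeta_*1$, and this class is nilpotent. There is a formal group law $F$ over $H^*(k)$ such that $c_1(L\otimes M)=F(c_1(L),c_1(M))$.
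\end{enumerate}

We denote by $\chi$ the inverse of $F$ and abbreviate
$$u\ominus v:=F(u,\chi(v))\ .$$
For line bundles $L$ and $M$, the isomorphism $\Hom(M,L)\otimes M\simeq L$ gives $c_1(\Hom(M,L))=c_1(L)\ominus c_1(M)$.

\subsection{The class of a projective subbundle}

The next lemma is standard, and we derive it from the axioms.

\begin{lemma}\label{lem hyperplane}
Let $E$ be a vector bundle on $Y\in\SM$ and let $0=E_0\subset E_1\subset\cdots\subset E_m$ be subbundles with $\rank E_j=j$ and $m<\rank E$. Then the embedding $\iota:\Proj(E/E_m)\to\Proj(E)$ satisfies
$$\iota_*1=\prod_{j=1}^m\big(c_1(O(1))\ominus c_1(E_j/E_{j-1})\big)\ .$$
\end{lemma}

\begin{proof}
Suppose that $m=1$. The composite $E_1\to E\to O(1)$ is a section $\tau$ of the line bundle $N=\Hom(E_1,O(1))$. Its zero scheme is the smooth divisor $\Proj(E/E_1)$, so $\tau$ is transverse to the zero section $\zeta$. Moreover $\tau^*=\zeta^*$, since both are inverse to the pull-back along $N\to\Proj(E)$. By base change,
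$$\iota_*1=\tau^*\zeta_*1=\zeta^*\zeta_*1=c_1(N)=c_1(O(1))\ominus c_1(E_1)\ .$$
In general, apply this to each hyperplane $\Proj(E/E_j)\subset\Proj(E/E_{j-1})$. As $O(1)$ restricts to $O(1)$, the projection formula gives the product.
\end{proof}

\subsection{Algebraic cobordism and connected $K$-theory}\label{sec CK}

In this subsection $k$ has characteristic $0$. Algebraic cobordism $\Omega^*$ is then an oriented cohomology theory with coefficients in the Lazard ring $\mathbb{L}$, and the cobordism class $[f:Z\to Y]$ of a projective morphism in $\SM$ equals $f_*1$ \cite{LM}. Connected (or connective) $K$-theory is the theory $CK^*=\Omega^*\otimes_{\mathbb{L}}\ZZ[\beta]$ with
\begin{equation}\label{eq mult}
F(u,v)=u+v-\beta uv\ ,\qquad \chi(v)=\frac{-v}{1-\beta v}\ ,\qquad u\ominus v=\frac{u-v}{1-\beta v}\ .
\end{equation}
Its homological version $CK_*$ is defined on singular schemes as well.

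By \cite[Theorem 4.3.9]{LM}, a projective birational morphism $f$ between smooth irreducible varieties satisfies $f_*1=1$ in $CK^*$. Any two projective resolutions of a variety are dominated by a third, so the following class, taken from \cite{Hudson}, does not depend on the resolution.

\begin{definition}\label{def eta}
For an integral quasi-projective scheme $Z$ with a projective resolution of singularities $r:R\to Z$, set $\eta_Z:=r_*1\in CK_*(Z)$.
\end{definition}

\section{Flag bundles and divided differences}\label{sec flags}

This section describes the two sides of the formula, first the geometric one and then the algebraic one. Our conventions agree with those of \cite{Hudson}.

\subsection{Bott-Samelson resolutions of Schubert varieties}\label{sec BS}

Fix $X\in\SM$ and a vector bundle $V$ of rank $n$ on $X$, with a full flag of subbundles $0=V_0\subset V_1\subset\cdots\subset V_n=V$. The components of $X$ can be treated separately, so we take $X$ connected. The flag bundle $\flag(V)\to X$ carries the universal quotients $V=Q_n\onto\cdots\onto Q_1\onto Q_0=0$. On $\flag(V)$ we set
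$$L_i:=\Ker(Q_i\onto Q_{i-1})\ ,\qquad x_i:=c_1(L_i)\ ,\qquad y_j:=c_1(V_j/V_{j-1})\ .$$

For $1\leq i<n$, forgetting $Q_i$ defines a morphism $\varphi_i:\flag(V)\to Y_i$ to a partial flag bundle. It is the projective bundle of the rank two bundle $\Ker(Q_{i+1}\onto Q_{i-1})$ on $Y_i$, and its tautological sequence is
\begin{equation}\label{eq taut}
0\to L_{i+1}\to\Ker(Q_{i+1}\onto Q_{i-1})\to L_i\to 0\ .
\end{equation}

\begin{definition}\label{def BS}
For a tuple $I$ with entries in $\{1,\ldots,n-1\}$, the morphism $r_I:R_I\to\flag(V)$ is defined recursively. We set $R_\emptyset:=X$ and let $r_\emptyset$ be the section given by the quotients $Q_i=V/V_{n-i}$. The morphism
$$r_{(I,i)}:R_{(I,i)}:=R_I\times_{Y_i}\flag(V)\longrightarrow\flag(V)$$
is the base change of $\varphi_i\circ r_I$ along $\varphi_i$.
\end{definition}

Each $R_I$ is a tower of $\Proj^1$-bundles over $X$. Hence $R_I\in\SM$, the morphism $r_I$ is projective, and we can put
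$$\cR_I:=r_{I*}1\in H^*(\flag(V))\ .$$

Schubert varieties will enter only in theorem \ref{th CK}. Let $s_i\in S_n$ be the transposition of $i$ and $i+1$, let $\ell$ be the length function and let $\omega_0$ be the longest permutation. For $\omega\in S_n$, the Schubert variety $\Omega_\omega\subset\flag(V)$ is defined by the conditions
$$\rank(V_a\to Q_b)\leq\#\{m\leq b\mid\omega(m)\leq a\}\qquad(1\leq a,b\leq n)\ .$$
We quote, as Hudson does, the classical theorem which gives the Bott-Samelson resolutions their name: \emph{the scheme $\Omega_\omega$ is integral and, if $I=(i_1,\ldots,i_l)$ is a reduced word for $\omega_0\omega=s_{i_1}\cdots s_{i_l}$, then $r_I$ maps $R_I$ birationally onto $\Omega_\omega$.} See \cite{Demazure}, \cite[Lemma 6.1]{Fulton} and \cite[Appendix C]{FP}.

\subsection{Divided difference operators and $\beta$-polynomials}

Let $S$ be a commutative $H^*(k)$-algebra and let $\sigma$ exchange the variables of $S[[u,v]]$. The element $u-v$ is not a zero divisor, and it divides every series which vanishes at $u=v$. Thus $\partial f:=(f-\sigma f)/(u-v)$ is a well defined symmetric series. Likewise $u\ominus v$, whose linear part is $u-v$, is the product of $u-v$ and a series with constant term $1$. There is therefore a unit $U\in H^*(k)[[u,v]]$ such that
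\begin{equation}\label{eq unit}
u-v=U(u,v)\cdot(u\ominus v)\ .
\end{equation}

\begin{definition}
The generalized divided difference operator on $S[[u,v]]$ is
$$Af:=(1+\sigma)\frac{f}{u\ominus v}=\partial(Uf)\ .$$
\end{definition}

The operator $A$ takes symmetric values and is linear over the symmetric series. We record one identity:
\begin{equation}\label{eq algebra}
A(u)-v\,A(1)=\frac{u-v}{u\ominus v}+\frac{v-v}{v\ominus u}=U(u,v)\ .
\end{equation}

We also recall the polynomials introduced by Fomin and Kirillov \cite{FK}.

\begin{definition}\label{def beta}
Let $\partial_i$ denote $\partial$ acting on the variables $(t_i,t_{i+1})$. The double $\beta$-polynomials $\fH^{(\beta)}_\omega\in\ZZ[\beta][t_1,\ldots,t_n,z_1,\ldots,z_n]$, for $\omega\in S_n$, are the unique polynomials such that
$$\fH^{(\beta)}_{\omega_0}=\prod_{i+j\leq n}(t_i+z_j+\beta t_iz_j)\ ,\qquad
\fH^{(\beta)}_{\omega s_i}=\partial_i\big((1+\beta t_{i+1})\,\fH^{(\beta)}_\omega\big)\quad\text{if }\ell(\omega s_i)<\ell(\omega)\ .$$
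\end{definition}

Here and below, the indices $i$ and $j$ in such products are positive.

\section{The classes of Bott-Samelson resolutions in cobordism and connected $K$-theory}\label{sec main}

We now use lemma \ref{lem hyperplane} twice, once for the diagonal of a $\Proj^1$-bundle and once for the section $r_\emptyset$. The field $k$ and the theory $H^*$ remain arbitrary until the last subsection.

\subsection{The push-forward along a $\Proj^1$-bundle}

The following is the rank two case of the formula of Quillen and Vishik.

\begin{proposition}\label{prop line}
Let $E$ be a vector bundle of rank two on $Y\in\SM$. Let $\varphi:P=\Proj(E)\to Y$ be the projection and $0\to M_2\to\varphi^*E\to M_1\to0$ the tautological sequence, and set $\xi_i=c_1(M_i)$. Then for every $f\in H^*(Y)[[u,v]]$ one has
$$\varphi^*\varphi_*\big(f(\xi_1,\xi_2)\big)=(Af)(\xi_1,\xi_2)\ .$$
\end{proposition}

\begin{proof}
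Put $B=\varphi^*H^*(Y)$ and $T=\varphi^*\varphi_*$, so that $T$ is $B$-linear with values in $B$. By the Whitney formula $\xi_1+\xi_2$ and $\xi_1\xi_2$ lie in $B$. It follows that every symmetric series, evaluated at the nilpotent pair $(\xi_1,\xi_2)$, lies in $B$. It also follows that $(1,\xi_2)$ is a $B$-basis of $H^*(P)$, because $(1,\xi_1)$ is one.

Let $p,q:P\times_YP\to P$ be the projections and $\delta$ the diagonal. Then $q$ is the projective bundle $\Proj(\varphi^*E)\to P$, with $O(1)=p^*M_1$, and $\delta$ is the embedding of the hyperplane $\Proj(\varphi^*E/M_2)$. Lemma \ref{lem hyperplane} gives $\delta_*1=p^*\xi_1\ominus q^*\xi_2$. By (\ref{eq unit}) and the projection formula,
$$p^*\xi_1-q^*\xi_2=U(p^*\xi_1,q^*\xi_2)\cdot\delta_*1=\delta_*\big(U(\xi_1,\xi_2)\big)\ .$$
Apply $q_*$. Since $q\circ\delta=\mathrm{id}$, and $q_*p^*=T$ by base change, we obtain
\begin{equation}\label{eq key}
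T(\xi_1)-\xi_2\,T(1)=U(\xi_1,\xi_2)\ .
\end{equation}
Identity (\ref{eq algebra}), evaluated at $(\xi_1,\xi_2)$, is a second expansion of $U(\xi_1,\xi_2)$ in the basis $(1,\xi_2)$ with coefficients in $B$. Comparing coefficients proves the proposition for $f=u$ and for $f=1$.

An arbitrary $f$ equals $g+uh$, where $h=\partial f$ and $g=f-u\,\partial f=-\partial(vf)$ are symmetric. The general case now follows from the linearity of $T$ over $B$ and of $A$ over the symmetric series.
\end{proof}

\subsection{The formula for the classes $\cR_I$}

By (\ref{eq taut}) and the projective bundle formula, every element of $H^*(\flag(V))$ has the form $f(x_i,x_{i+1})$ with $f\in H^*(Y_i)[[u,v]]$. As in \cite{HK,Hudson} we set
$$A_i\big(f(x_i,x_{i+1})\big):=(Af)(x_i,x_{i+1})\ .$$
Proposition \ref{prop line} shows at the same time that $A_i$ is well defined and that
\begin{equation}\label{eq pushpull}
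A_i=\varphi_i^*\varphi_{i*}\ .
\end{equation}
All the $y_j$, and all the $x_m$ with $m\neq i,i+1$, are pulled back from $Y_i$. To apply $A_i$ to a power series in the Chern roots, one therefore treats these classes as constants and lets $A$ act on the two remaining variables.

\begin{proposition}\label{prop initial}
In $H^*(\flag(V))$ one has $\displaystyle\cR_\emptyset=\prod_{i+j\leq n}(x_i\ominus y_j)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ both sides equal $1$. For $n>1$ let $\iota:Z\to\flag(V)$ be the locus where $Q_1=V/V_{n-1}$. It is the preimage of $\Proj(V/V_{n-1})$ under the smooth morphism $\flag(V)\to\Proj(V)$ defined by $Q_1$. Lemma \ref{lem hyperplane} and base change give
$$\iota_*1=\prod_{j=1}^{n-1}(x_1\ominus y_j)\ .$$
The quotients $\Ker(Q_{i+1}\onto Q_1)$ of $V_{n-1}$ identify $Z$ with $\flag(V_{n-1})$, and the Chern roots of its universal flag with $\iota^*x_2,\ldots,\iota^*x_n$. Moreover $r_\emptyset=\iota\circ r'_\emptyset$, where $r'_\emptyset$ is the section of $\flag(V_{n-1})$ attached to $V_1\subset\cdots\subset V_{n-1}$. By the inductive hypothesis and the projection formula,
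\[\cR_\emptyset=\iota_*\iota^*\prod_{i+j\leq n-1}(x_{i+1}\ominus y_j)
=\prod_{j=1}^{n-1}(x_1\ominus y_j)\prod_{i+j\leq n-1}(x_{i+1}\ominus y_j)
=\prod_{i+j\leq n}(x_i\ominus y_j)\ .\qedhere\]
\end{proof}

We can now prove the main result. Hudson's statement is the case $H^*=\Omega^*$.

\begin{theorem}\label{th main}
Let $H^*$ be an oriented cohomology theory on $\SM$, and let $V$ be a vector bundle of rank $n$ on $X\in\SM$ with a full flag of subbundles. For every tuple $I=(i_1,\ldots,i_l)$ with entries in $\{1,\ldots,n-1\}$, reduced or not, one has in $H^*(\flag(V))$
$$\cR_I=A_{i_l}\cdots A_{i_1}\prod_{i+j\leq n}F(x_i,\chi(y_j))\ .$$
\end{theorem}

\begin{proof}
The case $I=\emptyset$ is proposition \ref{prop initial}. Since $\varphi_i$ is smooth, base change applies to the fibre product of definition \ref{def BS}. Together with (\ref{eq pushpull}) it gives $\cR_{(I,i)}=\varphi_i^*\varphi_{i*}r_{I*}1=A_i\cR_I$, and we conclude by induction on $l$.
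\end{proof}

\subsection{The case of connected $K$-theory}

Assume now that $k$ has characteristic $0$, and take $H^*=CK^*$.

\begin{theorem}\label{th CK}
Let $\omega\in S_n$ and let $\jmath:\Omega_\omega\to\flag(V)$ be the inclusion. Then in $CK^*(\flag(V))$ one has
$$\jmath_*\eta_{\Omega_\omega}=\fH^{(-\beta)}_\omega\big(x_1,\ldots,x_n,\chi(y_1),\ldots,\chi(y_n)\big)\ ,\qquad\text{where }\chi(y)=\frac{-y}{1-\beta y}\ .$$
Both sides equal $\cR_I$ for every reduced word $I$ for $\omega_0\omega$.
\end{theorem}

\begin{proof}
Let $I=(i_1,\ldots,i_l)$ be such a word. As recalled in subsection \ref{sec BS}, $R_I\to\Omega_\omega$ is a resolution of singularities, so $\jmath_*\eta_{\Omega_\omega}=\cR_I$ by definition \ref{def eta}.

We compute $\cR_I$ by theorem \ref{th main}, evaluating polynomials at $t_i=x_i$ and $z_j=\chi(y_j)$. By (\ref{eq mult}), the product $\prod_{i+j\leq n}F(x_i,\chi(y_j))$ is the value of $\fH^{(-\beta)}_{\omega_0}$. Again by (\ref{eq mult}) we have $U=1-\beta v$, so $A_i$ sends the value of a polynomial $f$ to the value of $\partial_i((1-\beta t_{i+1})f)$. This is the recursion of definition \ref{def beta} with $-\beta$ in place of $\beta$. Since $I$ is reduced, the length drops at each step of the sequence $\omega_0,\ \omega_0s_{i_1},\ \ldots,\ \omega_0s_{i_1}\cdots s_{i_l}=\omega$. Hence $\cR_I$ is the value of $\fH^{(-\beta)}_\omega$.
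\end{proof}

\end{document}
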